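\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A short proof of the Bollob\'as--Scott theorem\\ on intersections of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How far above and below its mean can the overlap of two weighted
$k$-uniform hypergraphs be pushed by relabelling one of them?
Bollob\'as and Scott bounded the product of the two deviations from below.
We give a short, self-contained proof of their theorem, and of their
companion bound for a random relabelling, by studying a single random
polynomial of degree at most $k$.
\end{abstract}

\section{Introduction}\label{intro}

Discrepancy theory is concerned with the irregularities that a discrete
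structure cannot avoid. The subject began with sequences and point sets, and
has since spread through combinatorics and computer science (see
Chazelle \cite{C00}). For hypergraphs, the basic result is due to Erd\H os
and Spencer \cite{ES71}: however the $k$-subsets of an $n$-set are coloured
red and blue, there is a set of vertices inside which one colour outnumbers
the other by $\Omega_k(n^{(k+1)/2})$.

Bollob\'as and Scott \cite{BS11,BS15} replaced the set of vertices by a second
hypergraph, and asked how much the overlap of the two can be changed by
relabelling. For suitably normalized weighted $k$-uniform hypergraphs they
found a sharp threshold:
\begin{itemize}
\item Among $k$ hypergraphs, it may be that no relabelling changes any overlap.
\item Among $k+1$ hypergraphs, there are always two whose overlap can be
changed by $\Omega_k(n^{(k+1)/2})$.
\end{itemize}
Behind the second statement lies the main theorem of \cite{BS15}, an
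inequality valid for every pair of weighted hypergraphs
(Theorem \ref{main} below). Our purpose is to give a short proof of this
inequality. No outside result is assumed.

We recall the background in Section \ref{background}, and state the theorems
in Section \ref{results}. Section \ref{tools} contains two lemmas on
polynomials, and Section \ref{wvector} contains one on hypergraphs. These are
combined in Section \ref{proofs} to prove the main theorem. We deduce the
threshold above in Section \ref{families}, and raise two questions in
Section \ref{questions}.

Throughout, $V=[n]$, and a {\em weighting} (or weighted $k$-uniform
hypergraph) is a real function $w$ on the set $V^{(k)}$ of $k$-subsets of $V$,
which we call {\em edges}. Its {\em density} $d(w)$ is its average value. We put
$\|w\|_1=\sum_e|w(e)|$ and $\langle w,u\rangle=\sum_e w(e)u(e)$, and for a
permutation $\pi$ of $V$ we put $w_\pi(e)=w(\pi^{-1}e)$.

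\subsection{Discrepancy of a pair of hypergraphs}\label{background}

When $\pi$ is uniformly random, $\langle w_\pi,u\rangle$ has mean
$\mu=d(w)d(u)\binom nk$. The {\em positive} and {\em negative discrepancies}
of the pair are
$$\disc^+(w,u)=\max_\pi\langle w_\pi,u\rangle-\mu,\qquad
\disc^-(w,u)=\mu-\min_\pi\langle w_\pi,u\rangle,$$
and the larger of them is the {\em discrepancy} $\disc(w,u)$.

One of the two can be much smaller than the other, and so it is natural to
bound their product. Bollob\'as and Scott did this for a single hypergraph in
\cite{BS06}, strengthening the results of \cite{ES71} and of Erd\H os,
Goldberg, Pach and Spencer \cite{EGPS88}. They treated pairs of graphs in
\cite{BS11}, and pairs of weightings in \cite{BS15}. More recently, Luong-Le,
Tran and Yang \cite{LTY25} applied the main theorem of \cite{BS15} to
unweighted hypergraphs, while Yang and Zeng \cite{YZ26} carried its method of
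proof over to directed graphs. We are not aware of an earlier proof of the
theorem other than the original one.

\subsection{Results}\label{results}

The four theorems below are all due to Bollob\'as and Scott, and are numbered
as in \cite{BS15}. Call a weighting {\em normalized} if $d(w)=0$ and
$\|w\|_1=\binom nk$. The first two theorems describe the threshold.

\begin{theorem}\label{kset}
If $n\ge2k$, then there are $k$ normalized weightings of $V^{(k)}$, any two of
which have discrepancy $0$.
\end{theorem}

\begin{theorem}\label{kplusone}
Let $k\ge1$. There is $c=c(k)>0$ such that, if $n\ge2k$, then among any $k+1$
normalized weightings of $V^{(k)}$ there are two, $w$ and $u$, with
$\disc^+(w,u)\disc^-(w,u)\ge cn^{k+1}$, and hence
$\disc(w,u)\ge\sqrt c\,n^{(k+1)/2}$.
\end{theorem}

The main theorem is stated in terms of the {\em $W$-vector} of a weighting, a
list of $k+1$ nonnegative numbers whose definition is recalled in
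Section \ref{wvector}. We always write $(W_0,\dots,W_k)$ for the $W$-vector of
$w$, and $(U_0,\dots,U_k)$ for that of $u$. These are defined in \cite{BS15}
for $n\ge2k$; smaller $n$ are covered by the remark at the end of
Section \ref{proofs}.

\begin{theorem}\label{main}
Let $k\ge1$. There are $c,c'>0$, depending only on $k$, such that for $n\ge2k$
all weightings $w,u$ of $V^{(k)}$ satisfy
$$\disc^+(w,u)\disc^-(w,u)\ge cn^{2k+1}\sum_{i=1}^kn^{-i}W_i^2U_i^2,$$
and hence
$$\disc(w,u)\ge c'n^{k+1/2}\sum_{i=1}^kn^{-i/2}W_iU_i.$$
\end{theorem}

There is a companion bound for a uniformly random permutation $\pi$.

\begin{theorem}\label{random}
Let $k\ge1$. There is $c=c(k)>0$ such that for $n\ge2k$ all weightings $w,u$
of $V^{(k)}$ satisfy
$$\E_\pi|\langle w_\pi,u\rangle|\ge cn^k\sum_{i=0}^kn^{-i/2}W_iU_i.$$
\end{theorem}

The proof in \cite{BS15} goes through the average effect $\gamma(w,u)$ of one
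transposition. Two separate arguments bound the discrepancies and the
expectation in terms of $\gamma$, and an induction on $k$, which carries
Theorem \ref{random} along with it, bounds $\gamma$ in terms of the
$W$-vectors.

We keep the starting point of \cite{BS15}: both weightings are relabelled at
random, and then disjoint transpositions are applied. However, we regard the
overlap as a polynomial in signs that record which transpositions are used.
The main observation is that $W_iU_i$ gives a lower bound on the expected size
of {\em every coefficient of degree $i$}, for reasons of symmetry alone. This
removes the induction on $k$ and the need to prove Theorem \ref{random} first.
What remains is Bonami's lemma and one application of Taylor's theorem.

Several ingredients have precedents. Kwan, Sudakov and Tran \cite{KST19}, and
Jain, Kwan, Mubayi and Tran \cite{JKMT25}, use a random matching to write the
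number of edges in a random vertex set as a polynomial in independent signs;
the latter paper also connects this polynomial with the $W$-vector. Bounding a
polynomial by choosing one variable greedily and averaging over the others goes
back to Littlewood \cite{L30} and to Bohnenblust and Hille \cite{BH31}. The
sources of the individual lemmas are given where they appear.

\section{Notation and tools}\label{tools}

Every function $g:\{-1,1\}^m\to\R$ is given by a unique multilinear polynomial
$$g(z)=\sum_{S\subset[m]}\hat g(S)z^S,\qquad z^S=\prod_{j\in S}z_j,$$
which we also denote by $g$. We write $\partial_jg$ for its $j$th partial
derivative. The letter $\xi$ is reserved for a uniformly random point of
$\{-1,1\}^m$, so that $\E g(\xi)^2=\sum_S\hat g(S)^2$. A {\em random
polynomial} is a multilinear polynomial drawn from a finite probability space,
independently of $\xi$. Expectations are over all the randomness present, and
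$\sgn0=0$.

The first tool is a standard consequence of Bonami's lemma \cite{B70}. We
include the usual proof (see \cite[Chapter 9]{O14}).

\begin{lemma}\label{bonami}
A random polynomial $g$ of degree at most $k$ satisfies
$$\E|g(\xi)|\ge3^{-k}\Big(\sum_S\big(\E|\hat g(S)|\big)^2\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
Suppose first that $g$ is fixed. We show that $\E g^4\le9^k(\E g^2)^2$ by
induction on $m$, the case of constant $g$ being clear. Write $g=p+\xi_mq$,
where $p$ and $q$ do not involve $\xi_m$ and have degrees at most $k$ and
$k-1$. With $\alpha=\E p^2$ and $\beta=\E q^2$, Cauchy--Schwarz and induction
give
$$\E g^4=\E p^4+6\E p^2q^2+\E q^4
\le9^k\alpha^2+6\cdot3^{2k-1}\alpha\beta+9^{k-1}\beta^2
\le9^k(\alpha+\beta)^2,$$
and $\alpha+\beta=\E g^2$. By H\"older's inequality,
$(\E g^2)^3\le(\E|g|)^2\,\E g^4$, and so
$\E|g|\ge3^{-k}(\sum_S\hat g(S)^2)^{1/2}$. For random $g$, average this
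inequality and use the convexity of the Euclidean norm.
\end{proof}

The second tool produces the product of the two discrepancies. When $a=b$ it
is the known bound on the total $L_1$ influence of a bounded polynomial
\cite{BB13,FHKL16}. The idea of moving part of the way in a favourable
direction, and examining the resulting polynomial in one variable, is taken
from \cite[Lemma 11]{BS15}.

\begin{lemma}\label{gradient}
Let $g$ be a random polynomial of degree at most $k$ with $\E g(\xi)=0$.
Suppose that $-b\le g\le a$ on $\{-1,1\}^m$ always holds, where $a,b\ge0$ are
constants. Then, for some $C_k$ depending only on $k$,
$$\sum_{j=1}^m\E|\partial_jg(\xi)|\le C_k\sqrt{ab}.$$
\end{lemma}

\begin{proof}
Replacing $g$ by $-g$ if necessary, assume that $a\le b$. If $a=0$ then $g$
vanishes, as its mean is $0$; so let $a>0$. Put
$\eta_j=\sgn\partial_jg(\xi)$ and
$$P(t)=\E\,g\big((1-t)\xi+t\eta\big).$$
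This is a polynomial of degree at most $k$ with $P(0)=0$. Since
$\partial_jg(\xi)$ is independent of $\xi_j$,
$$P'(0)=\sum_j\E\big[(\eta_j-\xi_j)\,\partial_jg(\xi)\big]
=\sum_j\E|\partial_jg(\xi)|.$$

A multilinear polynomial attains its extreme values on $[-1,1]^m$ at vertices,
so $-b\le P\le a\le b$ on $[0,1]$. The polynomials of degree at most $k$ form
a finite-dimensional space, on which $P\mapsto P''$ is therefore bounded. Thus
$|P''|\le2Kb$ on $[0,1]$ for some $K=K(k)$, and Taylor's theorem gives
$$a\ge P(t)\ge tP'(0)-Kbt^2\qquad(0\le t\le1).$$
Taking $t=\sqrt{a/b}$, we obtain $P'(0)\le(1+K)\sqrt{ab}$.
\end{proof}

\section{The $W$-vector}\label{wvector}

Let $w$ be a weighting of $V^{(k)}$, where $n\ge2k$. For distinct $x,y\in V$,
define a weighting of the $(k-1)$-subsets of $V\setminus\{x,y\}$ by
$$w^{xy}(A)=w(A\cup\{x\})-w(A\cup\{y\}).$$
The $W$-vector is defined recursively: $W_0=|d(w)|$, and for $1\le i\le k$ the
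entry $W_i$ is the average, over all distinct $x,y$, of the entry with index
$i-1$ in the $W$-vector of $w^{xy}$. In other words, $W_i$ is the expected
absolute value of the density of
$(\cdots(w^{x_1y_1})\cdots)^{x_iy_i}$, for a uniformly random sequence
$x_1,y_1,\dots,x_i,y_i$ of distinct vertices.

From now on, let $m=\lfloor n/2\rfloor$, fix disjoint pairs
$\{x_1,y_1\},\dots,\{x_m,y_m\}$ in $V$, and let $\tau_j$ be the transposition
$(x_jy_j)$. For $S\subset[m]$ with $|S|=i\le k$, put
$$\phi_S(e)=\prod_{j\in S}\big(\mathbf 1_{x_j\in e}-\mathbf 1_{y_j\in e}\big),
\qquad N_i=\binom{n-2i}{k-i}.$$
Then $\phi_S$ is $\pm1$ on the $2^iN_i$ edges that contain exactly one vertex
from each pair indexed by $S$, and is $0$ on all other edges. Taking the
differences of $w$ along these $i$ pairs gives a weighting of $N_i$ sets, with
total weight $\langle w,\phi_S\rangle$. A uniformly random permutation $\pi$
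makes the pairs uniformly random, so, as in \cite[Lemma 8]{BS15},
\begin{equation}\label{closed}
\E_\pi|\langle w_\pi,\phi_S\rangle|=N_iW_i.
\end{equation}

The next lemma shows that a signed average of copies of $w$ is a multiple of
$\phi_S$, and that $W_i$ determines the multiple.

\begin{lemma}\label{average}
If $|S|=i\le k$ and $s(\pi)=\sgn\langle w_\pi,\phi_S\rangle$, then
$$\E_\pi\big[s(\pi)\,w_\pi\big]=2^{-i}W_i\,\phi_S.$$
\end{lemma}

\begin{proof}
Denote the left-hand side by $v$. Suppose that a permutation $\rho$ satisfies
$(\phi_S)_\rho=\varepsilon\phi_S$, where $\varepsilon=\pm1$. Then
$s(\rho\pi)=\varepsilon s(\pi)$, and so
$$v_\rho=\E_\pi[s(\pi)w_{\rho\pi}]
=\varepsilon\,\E_\pi[s(\rho\pi)w_{\rho\pi}]=\varepsilon v.$$
Hence $v$, like $\phi_S$, is negated by $\tau_j$ for each $j\in S$, and is
preserved by all permutations of the $n-2i$ vertices outside these pairs.

An edge with $\phi_S(e)=0$ is fixed by some $\tau_j$ with $j\in S$, so
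$v(e)=0$. Any two of the remaining edges are related by a product of the
permutations just listed, so $v/\phi_S$ is constant on them. Thus
$v=\theta\phi_S$ for some $\theta\in\R$. Finally, \eqref{closed} gives
$2^iN_i\theta=\langle v,\phi_S\rangle=N_iW_i$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{random}}\label{proofs}

For $z\in\{-1,1\}^m$, let $\tau^z$ be the product of those $\tau_j$ with
$z_j=-1$, and define
$$f_{w,u}(z)=\langle w_{\tau^z},u\rangle=\sum_ew(\tau^ze)u(e).$$
An edge meets at most $k$ of the pairs, so each term depends on at most $k$
coordinates of $z$. Therefore $f_{w,u}$ has degree at most $k$.

Choose permutations $\pi$ and $\sigma$ independently and uniformly, and let
$F=f_{w_\pi,u_\sigma}$. Since
$F(z)=\langle w_{\sigma^{-1}\tau^z\pi},u\rangle$, every value of $F$ on
$\{-1,1\}^m$ is the overlap of $u$ with a copy of $w$, and $F(\xi)$ has the
same distribution as $\langle w_\pi,u\rangle$. Both theorems come from the
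following bound on the coefficients of $F$.

\begin{lemma}\label{coefficient}
If $|S|=i\le k$, then $\E|\hat F(S)|\ge\lambda_i$, where
$\lambda_i=2^{-i}N_iW_iU_i$.
\end{lemma}

\begin{proof}
Let $s(\pi)=\sgn\langle w_\pi,\phi_S\rangle$ and
$s'(\sigma)=\sgn\langle u_\sigma,\phi_S\rangle$. As $f_{w,u}$ is bilinear in
$w$ and $u$, and $\pi$ and $\sigma$ are independent, Lemma \ref{average} gives
$$\E\big[s(\pi)s'(\sigma)F(z)\big]=4^{-i}W_iU_i\,f_{\phi_S,\phi_S}(z)
=\lambda_iz^S.$$
Here we used $(\phi_S)_{\tau^z}=z^S\phi_S$ and
$\langle\phi_S,\phi_S\rangle=2^iN_i$. Comparing coefficients of $z^S$, we find
$\lambda_i=\E[s(\pi)s'(\sigma)\hat F(S)]\le\E|\hat F(S)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The random polynomial $F-\mu$ satisfies the hypotheses of
Lemma \ref{gradient} with $a=\disc^+(w,u)$ and $b=\disc^-(w,u)$. Its
derivative $\partial_jF$ has as coefficients the numbers $\hat F(S)$ with
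$j\in S$, and there are $\binom{m-1}{i-1}$ such sets of size $i$. Applying
Lemma \ref{gradient}, and then Lemmas \ref{bonami} and \ref{coefficient}, we
get
\begin{equation}\label{explicit}
C_k\sqrt{ab}\ge\sum_{j=1}^m\E|\partial_jF(\xi)|
\ge3^{-k}m\Big(\sum_{i=1}^k\binom{m-1}{i-1}\lambda_i^2\Big)^{1/2}.
\end{equation}
For $n\ge2k$, the numbers $m$, $\binom{m-1}{i-1}$ and $N_i$ are positive and
have orders $n$, $n^{i-1}$ and $n^{k-i}$, with constants depending only on
$k$. So $m^2\binom{m-1}{i-1}\lambda_i^2$ has order $n^{2k+1-i}W_i^2U_i^2$, and
squaring \eqref{explicit} proves the first inequality. The second follows from
$\disc(w,u)\ge\sqrt{ab}$ and Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
Apply Lemmas \ref{bonami} and \ref{coefficient} to $F$ itself:
$$\E_\pi|\langle w_\pi,u\rangle|=\E|F(\xi)|
\ge3^{-k}\Big(\sum_{i=0}^k\binom mi\lambda_i^2\Big)^{1/2}.$$
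Since $\binom mi\lambda_i^2$ has order $n^{2k-i}W_i^2U_i^2$, Cauchy--Schwarz
completes the proof.
\end{proof}

We remark that Theorem \ref{main} is stated in \cite{BS15} for $n\ge k$. When
$k\le n<2k$, the recursion defines $W_i$ only for $i\le n-k$. For these $i$ we
still have $i\le m$ and $N_i\ge1$, so the proof applies unchanged, with the
sums restricted to the entries that are defined.

\section{Families of weightings}\label{families}

To deduce Theorem \ref{kplusone}, we need to know that the $W$-vector of a
normalized weighting is not small. The argument is a condensed form of that in
\cite[Lemma 9 and Proposition 10]{BS15}.

\begin{lemma}\label{mass}
If $n\ge2k$, then $\|w\|_1\le k!\binom nk(W_0+\dots+W_k)$.
\end{lemma}

\begin{proof}
We use induction on $k$; for $k=0$ there is equality. Let $e,e'$ be
independent uniformly random edges. Turn $e$ into $e'$ by exchanging one
vertex at a time, along a uniformly random shortest route. There are at most
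$k$ steps. Given their number, each step is by symmetry distributed as
$(A\cup\{x\},A\cup\{y\})$, with $x\ne y$ and
$A\in(V\setminus\{x,y\})^{(k-1)}$ uniformly random. Hence
$$\E|w(e)|\le|d(w)|+\E|w(e)-w(e')|\le W_0+k\,\E|w^{xy}(A)|.$$
By induction, applied to each $w^{xy}$, the last expectation is at most
$(k-1)!\,(W_1+\dots+W_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kplusone}]
A normalized weighting has $W_0=0$, so by Lemma \ref{mass} it has
$W_i\ge1/(k\cdot k!)$ for some $i\in[k]$. Two of the $k+1$ weightings share
the same $i$. Apply Theorem \ref{main} to these two, noting that
$2k+1-i\ge k+1$.
\end{proof}

For completeness we also prove Theorem \ref{kset}, using the examples from
\cite{BS15} and a cancellation argument that appears in \cite{LTY25}.

\begin{proof}[Proof of Theorem \ref{kset}]
Let $0\le i<j\le k$. Every copy of $\phi_{[i]}$ is a linear combination of
functions $e\mapsto\mathbf 1_{B\subset e}$ with $|B|=i$. Such a set $B$ misses
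one of the first $j$ pairs, and the corresponding transposition preserves this
function while negating $\phi_{[j]}$. Hence
$\langle(\phi_{[i]})_\pi,\phi_{[j]}\rangle=0$ for all $\pi$. The case $i=0$
shows that $d(\phi_{[j]})=0$, and so suitable multiples of
$\phi_{[1]},\dots,\phi_{[k]}$ are as required.
\end{proof}

\section{Further questions}\label{questions}

The proof suggests two questions.

\begin{itemize}
\item How should the constant depend on $k$? By A.~A.~Markov's inequality for
the derivative of a polynomial, one may take $C_k=1+2k^4$, which makes
\eqref{explicit} completely explicit. Can the factor $3^{-k}$ there be
replaced by an inverse power of $k$?
\item What is the analogue of Theorem \ref{main} for weightings of ordered
$k$-tuples? This was asked in \cite{BS15}, and the case $k=2$ is treated in
\cite{YZ26}. The polynomial $F$ still has degree at most $k$, so
Lemmas \ref{bonami} and \ref{gradient} continue to apply. What is needed is a
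substitute for Lemma \ref{average}, since symmetry no longer determines the
signed average up to a scalar.
\end{itemize}

\end{document}
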